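\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\Zn{\mathbb{Z}_n}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\CA{\mathcal A}
\def\CI{\mathcal I}
\def\eps{\varepsilon}
\DeclareMathOperator\disc{disc}
\DeclareMathOperator\herdisc{herdisc}
\DeclareMathOperator\sq{sq}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem*{notations}{Notations}

\begin{document}
\title{Sharper Bounds for the Discrepancy of Modular Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(n)=\min_{r|n}(n/r+\sqrt r)$. Fox, Xu and Zhou proved that the discrepancy of arithmetic progressions in $\Zn$ lies between constant multiples of $d(n)^{-1/2}M(n)$ and $2^{\omega(n)}M(n)$. We reduce the factor $2^{\omega(n)}$ in the upper bound to $\log^2(\omega(n)+2)$, and show that some power of $\log\omega(n)$ is necessary. We also prove a lower bound of order $2^{-\omega(n)}M(n)$, which is best possible for every value of $\omega(n)$. The discrepancy is $\Theta(M(n))$ for almost all $n$, and for all $n$ with a bounded number of distinct prime factors, but in general this estimate fails in both directions.
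\end{abstract}
\maketitle

\section{Introduction}
Let $\CA$ be a family of subsets of a finite set $\Omega$. For a function $f$ on $\Omega$, write $f(A)=\sum_{x\in A}f(x)$. The discrepancy of $\CA$ is
\[\disc(\CA):=\min_{\chi:\Omega\to\{1,-1\}}\ \max_{A\in\CA}|\chi(A)|,\]
and the functions $\chi$ are called colorings. A classical example is the family of arithmetic progressions in $[n]:=\{1,\dots,n\}$. Its discrepancy is $\Theta(n^{1/4})$. The lower bound is due to Roth \cite{Roth}, and the upper bound to Matou\v{s}ek and Spencer \cite{MS}, following Beck \cite{Beck}.

This paper concerns the family $\CA_n$ of arithmetic progressions in $\Zn$. These are the sets $\{a+td:0\le t<L\}$, where $a,d\in\Zn$ and $L$ is at most the order of $d$. Hebbinghaus and Srivastav \cite{HS} proved that $\disc(\CA_p)\ge c\sqrt p$ for primes $p$. Fox, Xu and Zhou \cite{FXZ} found that for general $n$ the governing quantity is
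\[M(n):=\min_{r|n}\Big(\frac nr+\sqrt r\Big).\]
With $d(n)$ counting the divisors of $n$ and $\omega(n)$ its distinct prime factors, their main theorem states that
\begin{equation}\label{eq:FXZ}
\frac{M(n)}{8\sqrt{d(n)}}\le\disc(\CA_n)\le\min_{r|n}\Big(\frac nr+c\sqrt r\cdot2^{\omega(r)}\Big).
\end{equation}
They remarked that $2^{\omega(r)}$ can be lowered to $2^{(1/2+o(1))\omega(r)}$. They obtained $\disc(\CA_n)=\Theta(M(n))$ when $d(n)$ is bounded or $n$ is a prime power, and asked for the order of magnitude for all $n$. Later work has treated grids and convex bodies \cite{FXZgrid,LN}, but we know of no further improvement of \eqref{eq:FXZ}.

Our main theorem strengthens both sides. Let $\Delta(n):=\max_u\#\{q|n:u<q\le eu\}$ be Hooley's function, so that $\Delta(n)\le d(n)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that every positive integer $n$ satisfies
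\[\frac{M(n)}{10\min\big(2^{\omega(n)},\sqrt{\Delta(n)}\big)}\le\disc(\CA_n)\le\min_{r|n}\Big(\frac nr+c\sqrt r\,\log^2(\omega(r)+2)\Big).\]
\end{theorem}

In particular, $\disc(\CA_n)=O(M(n)(\log\log n)^2)$. Also, the loss in the lower bound is now bounded independently of the exponents in the factorization of $n$. Hence $\disc(\CA_n)=\Theta(M(n))$ whenever $\omega(n)$ is bounded. For example, the discrepancy is $\Theta(n^{1/3})$ for $n=6^k$. Our methods also give the order of magnitude for a typical modulus.

\begin{theorem}\label{thm:typical}
There are absolute constants $c_1,c_2>0$ such that
\[c_1M(n)\le\disc(\CA_n)\le c_2M(n)\]
for all $n$ in a set of natural density one.
\end{theorem}

It is tempting to guess that $\disc(\CA_n)=\Theta(M(n))$ for all $n$. This is false in both directions, and each of the three factors in Theorem~\ref{thm:main} is close to optimal.

\begin{theorem}\label{thm:sharp}
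There are absolute constants $c_1,c_2>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For every $k\ge6$, infinitely many $n$ with $\omega(n)=k$ satisfy
\[\disc(\CA_n)\le64\cdot2^{-\omega(n)}M(n).\]
\item[(ii)] For every even $k\ge4$, infinitely many squarefree $n$ with $\omega(n)=k$ satisfy
\[\disc(\CA_n)\le c_1\,\omega(n)^{5/2}d(n)^{-1/2}M(n).\]
\item[(iii)] There are $n$ with $\omega(n)$ arbitrarily large and
\[\disc(\CA_n)\ge c_2\Big(\frac{\log\omega(n)}{\log\log\omega(n)}\Big)^{1/2}M(n).\]
\end{enumerate}
\end{theorem}

Thus, among $n$ with $\omega(n)=k$, the infimum of $\disc(\CA_n)/M(n)$ is $\Theta(2^{-k})$, and the supremum lies between $(\log k)^{1/2-o(1)}$ and $O(\log^2k)$. We do not obtain a formula for the order of $\disc(\CA_n)$ valid for every individual $n$.

\begin{notations}
We write $X\ll Y$ for $X=O(Y)$. Implied constants are absolute unless stated otherwise. Let $\phi$ be Euler's function, $v_p$ the $p$-adic valuation, and $e(t)=e^{2\pi it}$. A \emph{class} in $\Zn$ is a coset of a subgroup. For $f:\Zn\to\C$ put
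\[\widehat f(\xi):=\sum_xf(x)e(\xi x/n),\qquad T_f:=\max_{A\in\CA_n}|f(A)|.\]
We use two standard identities. If $q|n$ and $C$ is the class of $a$ modulo $q$, then
\begin{equation}\label{eq:average}
\sum_{x\in C}f(x)e(\xi x/n)=\frac1q\sum_{s=0}^{q-1}e(-sa/q)\widehat f(\xi+sn/q).
\end{equation}
Next, let $A=\{a+td:0\le t<L\}$, where $d$ has order $k$. There are units $\xi$ with $e(\xi d/n)=e(1/k)$. For any such $\xi$ and all $x\in a+\langle d\rangle$,
\begin{equation}\label{eq:complete}
1_A(x)=\sum_{-k/2<j\le k/2}b_je(j\xi x/n),\qquad b_j=\frac{e(j\alpha)}k\sum_{t=0}^{L-1}e(-jt/k),
\end{equation}
where $\alpha=-\xi a/n$. We put $b_j=0$ for all other $j$. Then $|b_0|\le1$, and $|b_j|\le1/(2|j|)$ for $j\neq0$. Together these identities give $T_f\ll\|\widehat f\|_\infty\log(2n)$.
\end{notations}

\subsection*{Organization}
Section~\ref{sec:first} contains a balancing lemma and a first upper bound. The upper bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. The lower bound and Theorem~\ref{thm:typical} are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}. Section~\ref{sec:remarks} lists open problems and answers a question from \cite{FXZ} on hereditary discrepancy.

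\section{Preparation for the Upper Bounds}\label{sec:first}
We need a version of Spencer's theorem \cite{Spencer} for seminorms. Its proof is the geometric partial coloring argument of Gluskin \cite{Gluskin} and Giannopoulos \cite{Gian}. We also use Royen's inequality \cite{Royen}: if $\gamma$ is the standard Gaussian measure and $K_1,K_2$ are closed, convex and symmetric about the origin, then $\gamma(K_1\cap K_2)\ge\gamma(K_1)\gamma(K_2)$. For $X\subseteq V$, let $g_X$ be a standard Gaussian vector in $\R^X\subseteq\R^V$.

\begin{lemma}\label{lem:balance}
Let $|V|\le N$, and let $\|\cdot\|_1,\dots,\|\cdot\|_N$ be seminorms on $\R^V$ such that $\E\|g_X\|_i\le(|X|/N)^{1/6}$ for all $i$ and all $X\subseteq V$. Let $\mathcal S$ be a family of subsets of $V$ covering no element more than $D\ge1$ times. Then some $\eps\in\{1,-1\}^V$ satisfies $\|\eps\|_i\ll1$ for all $i$, and $|\eps(S)|\ll D\log^2(2N)$ for all $S\in\mathcal S$.
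\end{lemma}
\begin{proof}
Let $X\subseteq V$ have size $s\ge1$. A seminorm with Gaussian mean $\mu$ is $2\mu$-Lipschitz. By Gaussian concentration, if $c_1$ is large then each of the sets
\[\big\{v\in\R^X:\|v\|_i\le c_1(s/N)^{1/6}\sqrt{\log(eN/s)}\big\}\]
has measure at least $1-s/(32N)\ge e^{-s/(16N)}$. At most $s/(c_2\log 2N)$ sets $S\in\mathcal S$ have $|S\cap X|>c_2D\log 2N$. For each of them, the slab $\{v\in\R^X:|v(S)|\le1\}$ has measure at least $1/(3\sqrt N)$. Let $K$ be the intersection of all these sets and slabs. If $c_2$ is large, Royen's inequality gives $\gamma(K)\ge e^{-s/8}$.

As $K$ is symmetric, $\gamma(K+u/2)\ge e^{-s/8}\gamma(K)$ for all $u\in\{1,-1\}^X$. So some point lies in at least $2^se^{-s/4}>e^{s/3}$ of these translates. A Hamming ball of radius $s/10$ has at most $e^{s/3}$ points, so two of the corresponding vectors $u,u'$ differ in more than $s/10$ places. Then $(u-u')/2\in2K$ colors more than a tenth of $X$ and vanishes elsewhere.

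Start with $X=V$ and repeat on the uncolored elements. There are $O(\log 2N)$ rounds, each contributing $O(D\log 2N)$ to any $S\in\mathcal S$. The contributions to each seminorm are dominated by a convergent geometric series.
\end{proof}

As in \cite{FXZ}, our upper bounds come from periodic colorings, through the following observation.

\begin{lemma}[Lemma 3.2 in \cite{FXZ}, with its proof]\label{lem:lift}
Let $r|n$ and $f:\Z_r\to\C$, and let $\tilde f$ be the lift of $f$ to $\Zn$. If $A\in\CA_n$ has difference $d$, then $|\tilde f(A)|\le T_f+\frac nr\max_C|f(C)|$, where $C$ runs over the cosets of $\langle d\rangle$ in $\Z_r$.
\end{lemma}
Indeed, modulo $r$ the progression $A$ goes around one such coset at most $n/r$ times, and what is left over belongs to $\CA_r$. The next bound will be used for Theorem~\ref{thm:typical}.

\begin{corollary}\label{cor:first}
If $r|n$, then $\disc(\CA_n)\ll\sqrt r+\frac nr\,d(r)\log^2(2r)$.
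\end{corollary}
\begin{proof}
For $d\in\Z_r$, let $\|v\|_d$ be the maximum of $|v(A)|$ over $A\in\CA_r$ with difference $d$. List the cosets of $\langle d\rangle$ one after another, each in steps of $d$. Every such $A$ is a union of at most two intervals of the list, so $\E\|g_X\|_d\le8\sqrt{|X|}$ by Doob's inequality. Apply Lemma~\ref{lem:balance} to the seminorms $\|\cdot\|_d/(8\sqrt r)$ and the family of all classes, with $N=r$ and $D=d(r)$. Then apply Lemma~\ref{lem:lift}.
\end{proof}

\section{Upper Bounds}\label{sec:upper}
By Lemma~\ref{lem:lift}, the upper bound in Theorem~\ref{thm:main} follows from the next result.

\begin{theorem}\label{thm:coloring}
For every $r$ there is a coloring $\chi$ of $\Z_r$ such that $|\chi(C)|\le1$ for every class $C$, and $T_\chi\ll\sqrt r\log^2(\omega(r)+2)$.
\end{theorem}

In \cite{FXZ} the classes are balanced by pairing points of opposite signs, which costs a constant factor for each prime. We use such pairings for only a bounded number of primes. All other primes are handled by one explicit phase function, described in the next lemma.

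Let $\sq:\R/\Z\to\{1,-1\}$ equal $1$ on $[0,1/2)$ and $-1$ on $[1/2,1)$, and put
\[\CI_J:=\{(h,j)\in\Z^2:h\text{ odd},\ j\ne0,\ |h|,|j|\le J\}.\]

\begin{lemma}\label{lem:phase}
For every odd $m$ there is $\theta:\Z_m\to\frac1{\phi(m)}\Z/\Z$ with the following properties. For a class $C$ and a unit $\xi$ of $\Z_m$, write
\[Z_{C,\xi}(h,j):=\sum_{x\in C}e\big(h\theta(x)+j\xi x/m\big),\]
and let $J\ge\omega(m)+2$ be arbitrary.
\begin{enumerate}
\item[(a)] For every class $C$ and real $t$, we have $\big|\sum_{x\in C}\sq(\theta(x)+t)\big|=1$.
\item[(b)] For every pair $(C,\xi)$, we have $\sum_{(h,j)\in\CI_J}|Z_{C,\xi}(h,j)|^2/|hj|\ll m\log^2J$.
\item[(c)] The pairs $(C,\xi)$ can be divided into $\exp(O(\omega(m)\log^2J))$ types so that, for each $(h,j)\in\CI_J$, the value $Z_{C,\xi}(h,j)$ varies by $O(\sqrt m\,J^{-3})$ within a type.
\end{enumerate}
\end{lemma}

Property (b) will control the frequencies up to a power of $\omega(r)$. Property (c) will allow a union bound for the higher frequencies.

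\begin{proof}[Proof of Theorem~\ref{thm:coloring} assuming Lemma~\ref{lem:phase}]
Write $\omega=\omega(r)$ and $r=mR$, where $R$ is the product of $2^{v_2(r)}$ and the $27$ largest odd prime powers exactly dividing $r$ (all of them, if there are fewer). Every prime power dividing $m$ is at most $R^{1/27}$, so Chebyshev's estimate gives
\begin{equation}\label{eq:Rlarge}
\log(2r)\ll R^{1/27}.
\end{equation}
Identify $\Z_r$ with $\Z_m\times\Z_R$, and take $\theta$ from Lemma~\ref{lem:phase}.

\emph{Step 1: a family of balanced colorings.} For each $p^a\|R$, go through the classes of $\Z_{p^a}$ in increasing order of size. In each class, pair off the unpaired elements until at most one remains. This partitions $\Z_{p^a}$ into blocks of size at most two, and each class meets at most one block in exactly one point. Give each element a sign, with opposite signs in each pair.

Products of blocks partition $\Z_R$ into boxes of size at most $2^{28}$. Number them $1,\dots,B$. For $y\in\Z_R$, let $\beta(y)$ be the number of its box and $\sigma(y)$ the product of the signs of its coordinates. For a class $C'$ of $\Z_R$, the sum of $\sigma$ over the part of $C'$ in a given box is zero, except for at most one box, where it is $\pm1$. For $\eps\in\R^B$ define
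\[\chi_\eps(x,y):=\eps_{\beta(y)}\,\sigma(y)\sq\big(\theta(x)+\beta(y)/B\big).\]
By (a), every class $C\times C'$ of $\Z_r$ satisfies
\begin{equation}\label{eq:classes}
|\chi_\eps(C\times C')|\le\|\eps\|_\infty.
\end{equation}
It remains to find $\eps\in\{1,-1\}^B$ for which $T_{\chi_\eps}$ is small.

\emph{Step 2: Fourier expansion.} The arguments of $\sq$ lie in a subgroup of $\R/\Z$ of even order $2B\phi(m)\le2r$. On this subgroup $\sq(t)=\sum_hc_he(ht)$, where $c_h=0$ unless $h$ is odd and $|h|\le r$, and $|c_h|\le1/|h|$.

For each subgroup $H$ of $\Z_R$ and each injective character of $H$, fix a unit $\eta$ such that the character is $y\mapsto e(\eta y/R)$. This gives $\sum_{k|R}\phi(k)=R$ pairs $(H,\eta)$. Let $A\in\CA_r$, and let $C\times C'$ be the class $a+\langle d\rangle$ of \eqref{eq:complete}. The character used in \eqref{eq:complete} can be taken to be $e(\xi x/m+\eta y/R)$, where $\xi$ is a unit of $\Z_m$, the pair $(H,\eta)$ is one of ours, and $C'$ is a coset of $H$. We say that $A$ belongs to $(H,\eta)$. Then
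\begin{equation}\label{eq:expand}
\chi_\eps(A)=b_0\chi_\eps(C\times C')+\sum_{(h,j)\in\CI_r}z_A(h,j)Y_{C'}(h,j),
\end{equation}
where
\[z_A(h,j):=c_hb_jZ_{C,\xi}(h,j),\qquad Y_{C'}(h,j):=\sum_{y\in C'}\eps_{\beta(y)}\sigma(y)\,e\Big(\frac{h\beta(y)}B+\frac{j\eta y}R\Big).\]
By (b), for $J\ge\omega+2$ we have
\begin{equation}\label{eq:z}
\sum_{\CI_J}|hj|\,|z_A(h,j)|^2\ll m\log^2J.
\end{equation}

Fix $(H,\eta)$ and a nonempty $X\subseteq[B]$, and take $\eps=g_X$. By Lemma~\ref{lem:balance} with $N=R$ and $\mathcal S=\emptyset$, it suffices to prove
\begin{equation}\label{eq:goal}
\E\max_A|\chi_\eps(A)|\ll\sqrt r\,(|X|/R)^{1/6}\log^2(\omega+2),
\end{equation}
where $A$ runs over the progressions belonging to $(H,\eta)$.

\emph{Step 3: low frequencies.} Since boxes have bounded size, summing over the cosets of $H$ gives
\begin{equation}\label{eq:Y}
\E\sum_{C'}|Y_{C'}(h,j)|^2\ll|X|.
\end{equation}
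Let $J_0=(\omega+2)^4$. By \eqref{eq:classes}, the first term of \eqref{eq:expand} contributes at most $\sqrt{|X|}$ to the left side of \eqref{eq:goal}. By Cauchy--Schwarz, \eqref{eq:z} and \eqref{eq:Y}, the terms in $\CI_{J_0}$ contribute
\[\ll\sqrt m\log J_0\cdot\E\Big(\sum_{\CI_{J_0}}\sum_{C'}\frac{|Y_{C'}(h,j)|^2}{|hj|}\Big)^{1/2}\ll\sqrt{m|X|}\log^2J_0.\]
This is acceptable, because $\sqrt{m|X|}=\sqrt r\,(|X|/R)^{1/2}$.

\emph{Step 4: high frequencies.} Let $J=2^iJ_0\le2r$ with $i\ge1$. For fixed $A$, the terms of \eqref{eq:expand} in $\CI_J\setminus\CI_{J/2}$ sum to the centered complex Gaussian variable
\[\sum_{y\in C'}\eps_{\beta(y)}\sigma(y)W(y),\qquad W(y):=\sum_{\CI_J\setminus\CI_{J/2}}z_A(h,j)\,e\Big(\frac{h\beta(y)}B+\frac{j\eta y}R\Big).\]
Its variance is $\ll\sum_{y\in C',\,\beta(y)\in X}|W(y)|^2$. Cauchy--Schwarz and \eqref{eq:z} give $|W(y)|^2\ll m\log^4J$ for every $y$.

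For a second estimate write $W=W_1+W_2$, where $W_1$ contains the terms with $|j|>J/2$. The functions $e(j\eta y/R)$ with $j$ distinct modulo $|H|$ are orthogonal on $C'$. Applying Cauchy--Schwarz in $h$, and then this orthogonality, we get
\[\sum_{y\in C'}|W_1(y)|^2\ll(\log J)(|H|+J)\sum_{\CI_J,\ |j|>J/2}|h|\,|z_A(h,j)|^2\ll m\Big(\frac RJ+1\Big)\log^3J.\]
All terms of $W_2$ have $|h|>J/2$. So the same bound holds for $W_2$, by Cauchy--Schwarz in $j$ and the orthogonality of the functions $\beta\mapsto e(h\beta/B)$ on $[B]$. With $J'=\min(J,R)$, the variance is therefore
\begin{equation}\label{eq:variance}
\ll m\log^4J\cdot\min\Big(|X|,|H|,\frac R{J'}\Big)\le r\log^4J\cdot\Big(\frac{|X|}R\cdot\frac{|H|}R\cdot\frac1{J'}\Big)^{1/3}.
\end{equation}
Only \eqref{eq:z} was used here, so this holds for any array $z_A$ together with any coset $C'$ of $H$.

Up to an error $O(J^{-5})$ in each entry, the vector $(b_j)_{|j|\le J}$ takes $J^{O(1)}$ values. Indeed, in \eqref{eq:complete} we may round $\alpha$ modulo $1$, and there are $J^{O(1)}$ pairs $(k,L)$ with $k\le J^6$. If $k>J^6$, then $b_j=e(j\alpha)\int_0^{L/k}e(-ju)\,du+O(J^{-5})$, and we may round $L/k$. Also $|Z_{C,\xi}|\ll\sqrt m\,J^2$ on $\CI_J$ by (b). By (c), the progressions thus fall into $\exp(O((\omega+1)\log^2J))$ types, within which each $z_A(h,j)$ with $(h,j)\in\CI_J$ varies by $O(\sqrt m\,J^{-3})$.

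Replace each $z_A$ by one representative of its type. By \eqref{eq:Y}, this changes the expected maximum by $O(\sqrt{m|X|}/J)$. We are left with one Gaussian variable for each type and each of the $R/|H|$ cosets. The expected maximum modulus of $N$ centered Gaussian variables of variance at most $v$ is $O(\sqrt{v\log 2N})$. The factor $|H|/R$ in \eqref{eq:variance} absorbs $\log(R/|H|)$, so the range $\CI_J\setminus\CI_{J/2}$ contributes
\[\ll\sqrt r\,(|X|/R)^{1/6}\cdot\sqrt{\omega+1}\,(\log J)^3\big(J^{-1/6}+R^{-1/6}\big).\]
The sum over $J$ is at most a constant times
\[\sqrt r\,(|X|/R)^{1/6}\cdot\sqrt{\omega+1}\Big(\frac{\log^3J_0}{J_0^{1/6}}+\frac{\log^4(2r)}{R^{1/6}}\Big)\ll\sqrt r\,(|X|/R)^{1/6},\]
by the choice of $J_0$, the bound $\omega+1\ll\log(2r)$, and \eqref{eq:Rlarge}. This proves \eqref{eq:goal}.
\end{proof}

We now construct $\theta$. A primitive Dirichlet character has small Fourier coefficients and cancels on classes, but it vanishes off the units. Filling in the missing values naively costs a factor $1+O(p^{-1/2})$ for each prime, which is too much. We avoid this loss with the $2\times2$ matrix identity that underlies Turyn's multiplication of Golay pairs \cite{Turyn}.

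\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Let $p^a\|m$. For $1\le b\le a$ fix an injective character $\lambda_b$ of the cyclic group $\Z_{p^b}^*$, so that $\lambda_b(-1)=-1$. Define $f_b:\Z_{p^a}\to\C$ by $f_b(p^{a-b}u)=\lambda_b(u)$ for $p\nmid u$, and $f_b=0$ elsewhere. Let $f_0=1_{\{0\}}$. Put $F=f_a$ and $G=f_0+\dots+f_{a-1}$, and set
\[\Phi_p(x):=\begin{pmatrix}F(x)&G(x)\\-\overline{G(-x)}&\overline{F(-x)}\end{pmatrix}.\]
Each row and column has exactly one nonzero entry, which is a $\phi(m)$-th root of unity. Multiplying in increasing order of $p$, we may therefore define $\theta$ by
\[e(\theta(x))=(1,0)\prod_{p^a\|m}\Phi_p(x\bmod p^a)\,(1,1)^{\mathsf T}.\]
We write a class as $C=\prod_pC_p$, and record two facts. First, $\Phi_p(-x)=-\Phi_p(x)$ for $x\ne0$. Second, suppose that $0\notin C_p$. Then $C_p$ is $p^{a-b}$ times a coset of a subgroup of $\Z_{p^b}^*$, for some $b$. So as $x$ runs over $C_p$, the nonzero entries of $\Phi_p(x)$ keep their positions, and each runs once through a coset of the group of $|C_p|$-th roots of unity.

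\emph{Proof of (a).} Since $\sq(t+1/2)=-\sq(t)$, the first fact lets us replace every $C_p$ containing $0$ by $\{0\}$ without changing the sum. The numbers $|C_p|$ are pairwise coprime. By the second fact, $\theta$ now maps $C$ bijectively onto $|C|$ equally spaced points of $\R/\Z$. Any half-open half circle contains $(|C|\pm1)/2$ of them.

\emph{Proof of (b).} For odd $h$, a superscript $(h)$ means that all nonzero values or entries are raised to the power $h$. Then $\Phi_p^{(h)}$ has the same form as $\Phi_p$, with $F^{(h)},G^{(h)}$ in place of $F,G$. This operation respects products of our matrices, so the Chinese remainder theorem gives
\begin{equation}\label{eq:product}
Z_{C,\xi}(h,j)=(1,0)\prod_pZ_p(h,j)\,(1,1)^{\mathsf T},\qquad Z_p(h,j):=\sum_{x\in C_p}\Phi_p^{(h)}(x)e(j\xi_px/p^a),
\end{equation}
with units $\xi_p$. Let $v=v_p(h)$ and $w=v_p(j)$. The character $\lambda_b^h$ is odd, hence nonprincipal, and its conductor is $p^{b-\min(v,b-1)}$. By the evaluation of Gauss sums \cite[Chapter 9]{MV}, for $b\ge1$ and any integer $\zeta$,
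\begin{equation}\label{eq:gauss}
\big|\widehat{f_b^{(h)}}(\zeta)\big|=\begin{cases}p^{(b+v_p(\zeta))/2}&\text{if }v_p(\zeta)=\min(v,b-1),\\0&\text{otherwise.}\end{cases}
\end{equation}
We claim that, in the operator norm,
\begin{equation}\label{eq:local}
\|Z_p(h,j)\|^2\le p^a\nu_p(v,w),\qquad\nu_p(v,w):=p^{\min(v,w)}\Big(1_{w=\min(v,a-1)}+\frac1{(\sqrt p-1)^2}\Big).
\end{equation}
The Fourier transform of $\Phi_p^{(h)}$ at $\zeta$ is a multiple of a unitary matrix, with squared norm $|\widehat{F^{(h)}}(\zeta)|^2+|\widehat{G^{(h)}}(\zeta)|^2$. If $v_p(\zeta)=w$, this is at most $p^a\nu_p(v,w)$, by \eqref{eq:gauss} and $\sum_{b<a}p^{b/2}\le p^{a/2}/(\sqrt p-1)$.

Let $|C_p|=p^\kappa$. If $w<\kappa$, then \eqref{eq:average} expresses $Z_p(h,j)$ as an average, with unimodular weights, of Fourier transforms at such $\zeta$. So \eqref{eq:local} holds. If $w\ge\kappa$, the additive character is constant on $C_p$. When $0\in C_p$, the first fact gives $\|Z_p\|=1$. When $0\notin C_p$, we have $\kappa\le a-1$, and the second fact gives $Z_p=0$ unless $v\ge\kappa$, in which case $\|Z_p\|=p^\kappa$. In either situation $\|Z_p\|^2\le p^{a-1+\min(v,w)}$, which completes the proof of \eqref{eq:local}.

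Now
\[\sum_{v,w\ge0}\frac{\nu_p(v,w)}{p^{v+w}}=\sum_{v\ge0}p^{-v}+\frac1{(\sqrt p-1)^2}\sum_{v,w\ge0}p^{-\max(v,w)}=1+\frac2p+O(p^{-3/2}).\]
Bounding the sum in (b) by an Euler product, we find that it is
\[\ll m\prod_{p|m}\Big(1+\frac2p+O(p^{-3/2})\Big)\prod_{p\le J,\ p\nmid m}\Big(1-\frac1p\Big)^{-2}\ll m\log^2J.\]
The last step uses Mertens' theorem and $\sum_{p|m,\,p>J}1/p\le1$.

\emph{Proof of (c).} On $\CI_J$ we have $\prod_{p|m}\max(1,\nu_p)\ll|h|\prod_{p|m}(1+1/p)\le J^2$. Put $\delta=J^{-5}$. By telescoping in \eqref{eq:product}, it suffices for each $p$ to divide the pairs $(C_p,\xi_p)$ into $\exp(O(\log^2J))$ types, within which $Z_p$ varies by $O(\delta p^{a/2})$.

The entries of $Z_p(h,j)$ are signed sums, over $b$, of the quantities $S_b(\pm h,j)$, where
\[S_b(h,j):=\sum_{x\in C_p}f_b^{(h)}(x)e(j\xi_px/p^a).\]
By \eqref{eq:average} and \eqref{eq:gauss}, $|S_b|\le\sqrt{Jp^b}$ on $\CI_J$. Hence the $b$ with $p^{a-b}>J^{11}$ contribute $O(\delta p^{a/2})$ in total. For each of the $O(\log J)$ other values of $b$, it is enough to find $J^{O(1)}$ types within which $S_b$ varies by $O(\delta p^{b/2})$.

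This is clear for $S_0$, which is identically $0$ or $1$. For $b\ge1$, a change of variables gives
\[S_b(h,j)=\lambda_b(\xi_p)^{-h}V_U(h,j),\qquad V_U(h,j):=\sum_{u\in U,\ p\nmid u}\lambda_b(u)^he(ju/p^b),\]
where $U$ is empty or a class of $\Z_{p^b}$. We round $\lambda_b(\xi_p)$ to within $J^{-7}$. It remains to sort the classes $U$. Let $p^i$ be the modulus of $U$, and let $t=\lfloor b/2\rfloor$.

Suppose that $i>t$. Then $|U|\le p^{b/2}$, and only $O(\log J)$ such $i$ have $|U|>\delta p^{b/2}$. For fixed $i$ and $(h,j)$, Parseval's identity and \eqref{eq:gauss} give $\sum_U|V_U(h,j)|^2\le Jp^b$. So all but $J^{O(1)}$ of these classes satisfy $|V_U|\le\delta p^{b/2}$ throughout $\CI_J$, and they may share one type.

Suppose that $i\le t$. We may assume $t\ge1$, since otherwise there is only one such class. As $2(b-t)\ge b$, there is an integer $\mu$ with $\lambda_b(1+p^{b-t}z)=e(\mu z/p^t)$ for all $z$. Let $U'$ be the class of a unit $u_0$ modulo $p^t$. The substitution $u\mapsto u(1+p^{b-t})$ preserves $U'$ and shows that
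\[V_{U'}(h,j)=e\big((h\mu+ju_0)/p^t\big)V_{U'}(h,j).\]
The congruence $h\mu+ju_0\equiv0\pmod{p^t}$ has at most $|j|$ solutions $u_0$. Hence only $O(J^3)$ classes $U'$ modulo $p^t$ have $V_{U'}\not\equiv0$ on $\CI_J$. The array $V_U$ is determined by which of them $U$ contains. Any two classes of $\Z_{p^b}$ are nested or disjoint, so there are $O(J^3)$ possibilities.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
We sort the Fourier mass of a coloring by the order of the frequency.

\begin{notations}
For $f:\Zn\to\R$ and $q|n$, let
\[E_q:=\frac1{n^2}\sum_{\xi\text{ of order }q}|\widehat f(\xi)|^2,\]
where orders are additive. Let $f_q(x)$ be the mean of $f$ on the class of $x$ modulo $q$. Then $f_q$ is the projection of $f$ onto the frequencies of order dividing $q$. Classes are progressions, so $\|f_q\|_\infty\le T_fq/n$. If $f$ is a coloring, then $\sum_qE_q=1$. Below, $q$ and $q'$ always denote divisors of $n$.
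\end{notations}

The first lemma is a form of Roth's second moment method, on which the lower bound in \cite{FXZ} also rests. Averaging over the length of the progression makes it short.

\begin{lemma}\label{lem:energy}
Every $f:\Zn\to\R$ satisfies $E_q\le(T_fq/n)^2$ for all $q$, and
\[\sum_qE_q\frac{q^2}{\phi(q)}\le21\,T_f^2.\]
\end{lemma}
\begin{proof}
The first bound holds because $E_q\le\|f_q\|_\infty^2$. For a unit $d$ and $0\le L<n$, Parseval's identity gives
\[T_f^2\ge\frac1n\sum_a\Big|\sum_{t=0}^{L-1}f(a+td)\Big|^2\ge\frac1{n^2}\sum_{\xi\ne0}|\widehat f(\xi)|^2\,\frac{|1-e(\xi dL/n)|^2}{|1-e(\xi d/n)|^2}.\]
Average over $L$, which replaces each numerator by $2$, and then over $d$. If $\xi$ has order $q>1$, then $\xi d/n\equiv1/q\pmod 1$ for a proportion $1/\phi(q)$ of the units $d$. For these, the denominator is at most $4\pi^2/q^2$. Hence the terms with $q>1$ sum to at most $2\pi^2T_f^2$. Finally $E_1\le T_f^2$.
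\end{proof}

The second lemma uses the fact that a coloring takes integer values. It is a quantitative analogue of the granularity of the Fourier coefficients of Boolean functions of low degree (see \cite{OD}).

\begin{lemma}\label{lem:integer}
Every $f:\Zn\to\Z$ satisfies
\[E_q\le2^{\omega(q)}\,\frac{T_fq}n\sum_{q':\,q|q'}E_{q'}\qquad\text{for all }q.\]
\end{lemma}
\begin{proof}
For each prime $p|q$, choose $h_p$ uniformly from the subgroup of $\Zn$ of order $p^{v_p(n)-v_p(q)+1}$. Choose $x$ uniformly from $\Zn$, with all choices independent. For a function $g$ put
\[\partial g:=\sum_I(-1)^{|I|}g\Big(x+\sum_{p\in I}h_p\Big),\]
where $I$ runs over the sets of primes dividing $q$. The Fourier multiplier of $\partial$ has modulus $\prod_p|1-e(\xi h_p/n)|$. Its mean square is $2^{\omega(q)}$ if $q$ divides the order of $\xi$, and zero otherwise. Therefore
\[\E[\partial f\cdot\partial f_q]=2^{\omega(q)}E_q,\qquad\E|\partial f|^2=2^{\omega(q)}\sum_{q':\,q|q'}E_{q'}.\]
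We have $|\partial f_q|\le2^{\omega(q)}T_fq/n$. Since $\partial f$ is an integer, we also have $|\partial f|\le|\partial f|^2$. Inserting both bounds into the first identity proves the lemma.
\end{proof}

\begin{proposition}[Lower bound in Theorem~\ref{thm:main}]\label{prop:lower}
For every $n$,
\[\disc(\CA_n)\ge\frac{M(n)}{10\sqrt{\Delta(n)}}\qquad\text{and}\qquad\disc(\CA_n)\ge\frac{M(n)}{8\cdot2^{\omega(n)}}.\]
\end{proposition}
\begin{proof}
The case $n=1$ is trivial, so let $\omega=\omega(n)\ge1$. Let $f$ be a coloring, and put $T=T_f$, $M=M(n)$, $x=2n/M$ and $y=M^2/4$. Call $q$ \emph{low} if $q\le x$, and \emph{high} otherwise. Since $n/q+\sqrt q\ge M$, every high $q$ exceeds $y$. By Lemma~\ref{lem:energy},
\begin{equation}\label{eq:high}
\sum_{q\text{ high}}E_q\le\rho:=\sum_{q\text{ high}}E_q\frac qy\le\frac{84T^2}{M^2}.
\end{equation}
Also $\sum_{q\text{ low}}q^2\le2\Delta(n)x^2$, so the same lemma gives $\sum_{q\text{ low}}E_q\le8\Delta(n)T^2/M^2$. As $\sum_qE_q=1$, the first bound follows.

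For the second, suppose that $T\le2^{-\omega}M/8$. Then Lemma~\ref{lem:integer} gives
\begin{equation}\label{eq:step}
E_q\le\frac q{4x}\sum_{q':\,q|q'}E_{q'}.
\end{equation}
Let $K=\omega+1\ge n/\phi(n)$. For low $q'$ we have
\begin{equation}\label{eq:lowsum}
\sum_{q|q'}\frac qx\le K,\qquad\sum_{q|q'}\Big(\frac qx\Big)^2\le\frac{2q'}x.
\end{equation}
Now let $q'$ be high. Each low divisor of $q'$ divides a low number of the form $q''/p$, where $q''$ is a high divisor of $q'$ and $p$ is prime. There are at most $q'/y$ choices of $q''$, because $q'/q''$ is a positive integer below $q'/y$. There are at most $\omega$ choices of $p$. So \eqref{eq:lowsum} gives
\begin{equation}\label{eq:highsum}
\sum_{q|q',\ q\text{ low}}\Big(\frac qx\Big)^2\le\sum_{q|q',\ q\text{ low}}\frac qx\le K\omega\,\frac{q'}y.
\end{equation}

Let $S=\sum_{q\text{ low}}E_q\,q/x$. Multiply \eqref{eq:step} by $q/x$ and sum over low $q$. By \eqref{eq:lowsum} and \eqref{eq:highsum} we get $S\le(2S+K\omega\rho)/4$, so $S\le K\omega\rho/2$. Summing \eqref{eq:step} itself now gives
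\[\sum_{q\text{ low}}E_q\le\frac{KS+K\omega\rho}4\le\frac38K^2\omega\rho.\]
Together with \eqref{eq:high}, this yields
\[1\le\frac{21}{16}\cdot4^{-\omega}\Big(1+\frac38\,\omega(\omega+1)^2\Big).\]
The right side equals $105/128$ for $\omega=1$ and decreases with $\omega$. This is a contradiction.
\end{proof}

A typical $n$ has no divisor near $n^{2/3}$. In this situation the losses in both bounds can be avoided.

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Fix a small $\delta>0$. Call $n$ \emph{regular} if
\begin{enumerate}
\item $n$ has no divisor in $[n^{1/3-\delta},n^{1/3+\delta}]$, and
\item any two divisors $a<b$ of $n$ with no prime factor up to $n^{2\delta}$ satisfy $b>2^{1/\delta}a$.
\end{enumerate}
The upper density of the $n$ violating (1) tends to zero as $\delta\to0$; see \cite[Theorem 1]{Ford}. If $n\in(\sqrt X,X]$ violates (2), then $ab|n$ for some coprime $a<b\le2^{1/\delta}a$ with no prime factor up to $X^\delta$. In particular $b>X^\delta$. By the sieve, each $a$ admits $o(a)$ such $b$, uniformly as $X\to\infty$. By Mertens' theorem, the sum of $1/a$ over the possible $a\le X$ is $O_\delta(1)$. So the number of these $n$ is at most $\sum X/(ab)=o(X)$. It therefore suffices to prove the bounds, with constants independent of $\delta$, for all sufficiently large regular $n$.

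Let $r$ attain the minimum in $M(n)$. By (1), either $r<n^{2/3-\delta}$ or $r>n^{2/3+\delta}$. In the first case Theorem~\ref{thm:main} gives $\disc(\CA_n)\le(1+o(1))n/r$. In the second, Corollary~\ref{cor:first} and the divisor bound give $\disc(\CA_n)\ll\sqrt r$.

For the lower bound, let $k_0$ and $q_0$ be the least divisors of $n$ exceeding $n^{1/3}$ and $n^{2/3}$ respectively. Then $M(n)\le2\min(k_0,\sqrt{q_0})$. By Lemma~\ref{lem:energy}, every coloring $f$ satisfies
\[1\le T_f^2\Big(\frac{21}{q_0}+\sum_{k|n,\ k\ge k_0}\frac1{k^2}\Big).\]
Consider the $k$ in this sum that are minimal under divisibility. By (1), all their prime factors exceed $n^{2\delta}$, so there are at most $2^{1/\delta}$ of them. By (2), all of them except $k_0$ exceed $2^{1/\delta}k_0$. Every $k$ in the sum is a multiple of a minimal one, so the sum is at most $2\zeta(2)/k_0^2$. Hence $T_f\gg M(n)$.
\end{proof}

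\section{Extremal Examples}\label{sec:examples}
A coloring of period $r$ is constant on a class of size $n/r$. To go below $M(n)$, we use colorings that are combinations, with small coefficients, of functions of many different periods. These come from Boolean polynomials.

Consider variables $X_{i,b}$ with $1\le i\le k$ and $1\le b\le a_i$. The \emph{profile} of a multilinear monomial is $(\ell_1,\dots,\ell_k)$, where $\ell_i$ is the largest $b$ such that $X_{i,b}$ occurs, and $\ell_i=0$ if there is none.

\begin{lemma}\label{lem:transfer}
Let $F=\sum_\tau c_\tau X_\tau$ be a multilinear polynomial taking values $\pm1$ on inputs $\pm1$. Suppose that its monomials $X_\tau$ have distinct profiles, all with the same sum $L\le\frac23\sum_ia_i$. Then infinitely many $n=p_0p_{k+1}\prod_{i=1}^kp_i^{a_i}$, with distinct primes $p_0,\dots,p_{k+1}$, satisfy
\[\disc(\CA_n)\le2\max_\tau|c_\tau|\cdot M(n).\]
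\end{lemma}
\begin{proof}
In this proof $F$ is fixed, constants may depend on it, and $P\to\infty$. Put $a_{k+1}=1$ and multiply $F$ by a new variable $X_{k+1,1}$. Let $\mathcal T$ be the set of triples $(i,b',b)$ with $1\le i\le k+1$ and $1\le b'\le b\le a_i$. Let $u=1-L+\sum_{i\le k}a_i$, and note that $2u-1-L\ge1$. Choose distinct primes congruent to $1$ modulo $2^{|\mathcal T|}$, with
\[p_0,\dots,p_k\sim P,\qquad p_{k+1}\sim P^{2u-1-L}.\]
Then $n\sim P^{3u-1}$, and every divisor of $n$ is asymptotic to an integer power of $P$. Hence $M(n)\ge(1-o(1))P^u$. To a monomial $X_\tau$ with profile $(\ell_i)$ attach $q_\tau=\prod_{i=1}^{k+1}p_i^{\ell_i}\sim P^{2u-1}$. These divisors are distinct.

For each of our primes $p$, label the cosets of the subgroup of index $2^{|\mathcal T|}$ in $\Z_p^*$ bijectively by $\{1,-1\}^{\mathcal T}$. The coordinates of the label are functions $\psi_t:\Z_p^*\to\{1,-1\}$ for $t\in\mathcal T$. Call a nonempty product of distinct $\psi_t$, extended by zero at $0$, \emph{balanced}. A balanced function $\psi$ has sum zero and is a bounded combination of nonprincipal characters. Expanding these in additive characters, as in the P\'olya--Vinogradov inequality, gives
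\begin{equation}\label{eq:PV}
\Big|\sum_{z=0}^{p-1}\psi(z)e(\alpha z)\Big|\ll\sqrt p\log p\qquad\text{for all real }\alpha.
\end{equation}

For $z\in\Zn$, write $z\equiv\sum_bz_{i,b}\,p_i^{b-1}\pmod{p_i^{a_i}}$ in base $p_i$, and let $z_0=z\bmod p_0$. For $t=(i,b',b)$ put
\[\rho_t(z)=\begin{cases}\psi_t(z_{i,b'})&\text{if }z_{i,b'}\ne0,\\ \psi_t(z_0)&\text{if }z_{i,b'}=0\text{ and }z_0\ne0,\\1&\text{otherwise,}\end{cases}\]
using the function $\psi_t$ of $p_i$ in the first line and that of $p_0$ in the second. Substituting $X_{i,b}=\prod_{b'\le b}\rho_{(i,b',b)}$ into $F$ gives a coloring $\chi$ of $\Zn$.

The monomial $X_\tau$ becomes a product of distinct $\rho_t$, with at least one for each digit $z_{i,b'}$ with $b'\le\ell_i$, and none for other digits. Split it as $\sum_Sf_{\tau,S}$, according to the set $S$ of these digits that vanish.
\begin{itemize}
\item The function $f_{\tau,\emptyset}$ is defined modulo $q_\tau$. It is a product of balanced functions, one of each digit.
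\item For $S\ne\emptyset$, the function $f_{\tau,S}$ is defined modulo $q_\tau p_0$. It is a product of the functions $1_{\{0\}}$ of the digits in $S$, balanced functions of the other digits, and a function $\psi+1_{\{0\}}$ of $z_0$ with $\psi$ balanced.
\end{itemize}
We regard each as a function on the corresponding quotient of $\Zn$. A class fixes some digits and leaves the rest free. So $f_{\tau,\emptyset}$ sums to zero on every class with more than one element, and every $f_{\tau,S}$ has all class sums at most $1$ in absolute value. The Fourier transforms factor over the digits. By \eqref{eq:PV} they are at most $\sqrt{q_\tau}\,P^{o(1)}$, since for $S\neq\emptyset$ a digit in $S$ compensates for $z_0$. Hence $T_{f_{\tau,S}}=o(P^u)$ for all $S$.

Let $A\in\CA_n$ have difference $d$. By Lemma~\ref{lem:lift}, each $f_{\tau,S}$ contributes $o(P^u)$ to $\chi(A)$, unless $S=\emptyset$ and $q_\tau|d$. If two different $q_\tau$ divide $d$, then $|A|\ll P^{u-1}$. If exactly one does, its term contributes at most $|c_\tau|\,|A|\le|c_\tau|\,n/q_\tau$. In all cases $|\chi(A)|\le(\max_\tau|c_\tau|+o(1))P^u$.
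\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $t\ge1$, and fix a bijection $\iota:\{1,-1\}^t\to[2^t]$. Define
\[F=\prod_{i=1}^tX_{i,i}\sum_{z\in\{1,-1\}^t}X_{t+2,\,\iota(z)}X_{t+3,\,2^t+1-\iota(z)}\prod_{b=1}^t\frac{1+z_b\prod_{i=b}^{t+1}X_{i,b}}2,\]
reduced by $X_{i,b}^2=1$. At any input $\pm1$, exactly one $z$ contributes, so $F=\pm1$.

The monomials are indexed by $z$ and by the set $S\subseteq[t]$ of those $b$ for which the second summand is chosen in the last product. Each has coefficient $\pm2^{-t}$. If $i\in[t]\setminus S$, then $\ell_i=i$. If $i\in S\cup\{t+1\}$, then $\ell_i$ is the largest element of $S\cup\{0\}$ below $i$. So $(\ell_1,\dots,\ell_{t+1})$ is a permutation of $(0,\dots,t)$, and it determines $S$. The entries $\ell_{t+2},\ell_{t+3}$ sum to $2^t+1$ and determine $z$. Thus Lemma~\ref{lem:transfer} applies once the $a_i$ are large. It gives infinitely many $n$ with $\omega(n)=t+5$ and $\disc(\CA_n)\le2^{1-t}M(n)$.
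\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
We use a randomized recursion of Rudin--Shapiro type. On no variables take $F=1$. On $2t$ variables, pick a uniformly random pair $X_i,X_j$, build $F'$ and $F''$ independently on the other variables, and set
\[F=\frac{X_i+X_j}2F'+\frac{X_i-X_j}2F''.\]
Then $F$ takes values $\pm1$, and it expands into multilinear terms of degree $t$ with coefficients $\pm2^{-t}$. Let $N_t$ count the occurrences of a fixed such monomial. We have $N_0=1$. With probability $t/(2t-1)$ the monomial contains exactly one of $X_i,X_j$, and then $N_t$ is a sum of two independent copies of $N_{t-1}$. Otherwise $N_t=0$.

Fix $t\ge1$, put $y_0=t^{-3/2}/4$, and let $y_s=\E(1+y_0)^{N_s}-1$. Then
\[y_s=\frac{2s}{2s-1}\,y_{s-1}\Big(1+\frac{y_{s-1}}2\Big).\]
Since $\prod_{s\le t}\frac{2s}{2s-1}\le2\sqrt t$, induction gives $y_s\le2\sqrt t\,e^{1/2}y_0\le1/t$ for all $s\le t$. So $\E(1+y_0)^{N_t}\le2$. By Markov's inequality and a union bound over at most $4^t$ monomials, some $F$ has all coefficients $O(t^{5/2}2^{-t})$. Lemma~\ref{lem:transfer}, with all $a_i=1$ and $L=t$, gives the required squarefree $n$ with $\omega(n)=2t+2$.
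\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
For large $y$, let $m$ be the product of the primes in $(\log y,y]$. By Mertens' theorem, $K:=m/\phi(m)=\Theta(\log y/\log\log y)$. Take primes $p_1\in[m^5,2m^5]$ and $p_2\in[m^3,2m^3]$, and put $n=mp_1p_2$ and $r=mp_1$. Then $M(n)\le p_2+\sqrt r\le4m^3$.

If $q=r$ or $p_1p_2|q$, then $q^2/\phi(q)\ge Km^6$. For every other divisor $q$, either $n/q=gp_2$ with $g>\log y$, or $n/q$ is a multiple of $p_1$. By Lemma~\ref{lem:energy}, every coloring $f$ satisfies
\[1=\sum_qE_q\ll T_f^2\Big(\frac1{Km^6}+\frac1{p_2^2\log y}+\frac1{p_1^2}\Big)\ll\frac{T_f^2}{Km^6}.\]
Hence $\disc(\CA_n)\gg\sqrt K\,M(n)$. Since $\log\omega(n)\sim\log y$, the claim follows.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}
Our results leave the exponent of $\log\omega(n)$ in the upper bound between $1/2$ and $2$. The examples for Theorem~\ref{thm:sharp}(iii) suggest the following question. A positive answer would give the exponent $1/2$.

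\begin{problem}
Is $\disc(\CA_n)\ll\min_{r|n}\big(n/r+r/\sqrt{\phi(r)}\big)$ for all $n$?
\end{problem}

Problem 5.1 of \cite{FXZ}, which asks for the order of $\disc(\CA_n)$ for every $n$, remains open on a set of density zero. Theorem~\ref{thm:sharp} shows that the answer there is not always $M(n)$. By Lemma~\ref{lem:transfer}, it must take account of Boolean polynomials with small coefficients.

Finally, let $\herdisc(\CA_n)$ be the largest discrepancy of the restriction of $\CA_n$ to a subset of $\Zn$. Fox, Xu and Zhou proved that it is $O(\phi(n)^{1/2}\log^{3/2}(en/\phi(n)))$, and asked whether it is at least $n^{1/2-o(1)}$. Lemma~\ref{lem:energy} gives a positive answer, within a factor $O((\log\log\log n)^{3/2})$ of their bound.

\begin{proposition}
For every $n$, we have $\herdisc(\CA_n)\gg\sqrt{\phi(n)}$.
\end{proposition}
\begin{proof}
The restricted invertibility theorem \cite{BT} states that if a matrix $\Lambda$ has $n$ columns of unit length, then there is a set $X$ of $\gg n/\|\Lambda\|^2$ columns such that $\|\Lambda f\|_2\gg\|f\|_2$ for all $f$ supported on $X$. Apply it to $\Lambda f=\phi(n)^{-1/2}(\widehat f(\xi))_{\xi\in\Zn^*}$, which has $\|\Lambda\|^2=n/\phi(n)$. Let $f$ be a coloring of $X$, extended by zero. The term $q=n$ of Lemma~\ref{lem:energy} gives $21T_f^2\ge\|\Lambda f\|_2^2\gg|X|\gg\phi(n)$.
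\end{proof}

\end{document}
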